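\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tfin}{t_{\mathrm{fin}}}
\newcommand{\taufin}{\tau_{\mathrm{fin}}}

\begin{document}

\title{A Short Global Analysis of the Continuum Model \\ for Monotone Pulse-Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuum of pulse-coupled phase oscillators obeys a nonlinear transport equation. Mauroy and Sepulchre showed that, for a convex or concave phase response curve, the total variation distance between the quantile density and its stationary value grows or decays at a rate bounded by the extreme slopes of the curve. We give a short proof of this theorem under its original hypotheses. To first order in time, the dynamics multiplies the deviation of the quantile function by a monotone weight, and a telescoping sum bounds the effect of such a weight on the total variation. The same first-order argument provides a second Lyapunov function, which requires no curvature assumption. As a consequence, the dichotomy between exponential desynchronization and finite time synchronization holds for every phase response curve with a nonvanishing derivative.
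\end{abstract}

\section{Introduction}

Cardiac pacemaker cells, spiking neurons, and flashing fireflies communicate through brief pulses. Peskin's model \cite{Peskin} idealizes such networks: each oscillator fires once per cycle, and each firing shifts the phases of the others by an amount read from a phase response curve (PRC). In finite populations, a monotone PRC drives the network toward synchrony \cite{Mirollo} or, with the opposite slope and a curvature condition, toward an evenly spread configuration \cite{MS08}.

Infinite populations are described by a transport equation, first studied through linearization \cite{Abbott,Kuramoto}. The global theory is due to Mauroy and Sepulchre \cite{MS}. Their main result \cite[Theorem 1]{MS} is a two-sided differential inequality for the \emph{total variation distance between quantile densities}. Its proof locates the sign changes of the difference of two quantile densities, discusses the parity of their number, pairs neighboring terms of an alternating sum, and reaches the general case by approximation. A related pairing is used for phase-coupled oscillators in \cite{MS12}.

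The closest later work is that of Carrillo, Dou, Roux, and Zhou \cite{CDRZ}. They write a closed equation for the quantile function, with the cumulated firing rate as the time variable. For classical solutions and a positive $C^2$ response function, they develop a well-posedness theory and extend the inequality to pairs of solutions and to general PRCs, with constants that depend on the second derivative. We borrow their change of time.

In the present paper, the inequality of \cite{MS} is reduced to one observation: \emph{over a short time, the deviation from the stationary quantile function is multiplied by a monotone weight}. The proof works directly with continuous densities and treats both bounds, both curvatures, and both signs of the coupling at once. It involves no sign function, no zero crossing, no second derivative, no approximation of the solution, and no well-posedness theory. The more general estimate of \cite{CDRZ} follows in a few more lines.

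The method also shortens the convergence analysis. With the total variation replaced by the oscillation (maximum minus minimum) of another quantity, it yields the dichotomy for \emph{all} PRCs with a nonvanishing derivative. To our knowledge, this was previously known only under an additional condition on the curvature \cite{MS,CDRZ}.

Section \ref{sec_model} recalls the model and derives the equation for the quantile function. Section \ref{sec_main} contains the whole proof of the main theorem. The dichotomy is established in Section \ref{sec_conv}. Section \ref{sec_disc} relates the results to earlier work, and Section \ref{sec_concl} concludes.

\section{A transport equation for the quantile function}
\label{sec_model}

This section fixes the notation, which follows \cite{MS}, and rewrites the model in coordinates where all the oscillators move at unit speed.

\subsection{Phase density equation}

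Let $\omega>0$ be the natural frequency, $K\in\mathbb{R}$ the coupling strength, and $Z\in C^1([0,2\pi])$ the PRC. We write
\begin{equation*}
f=K\,Z\,,\qquad m=\min_{[0,2\pi]} f'\,,\qquad M=\max_{[0,2\pi]} f'\,.
\end{equation*}
The phase density $\rho$, the flux $J$, and the firing rate $J_0$ satisfy
\begin{equation}
\label{pde}
\partial_t\rho=-\partial_\theta J\,,\qquad J=\big(\omega+f(\theta)J_0(t)\big)\rho\,,\qquad J(0,t)=J(2\pi,t)=J_0(t)\,.
\end{equation}
A \emph{solution} on $[0,\tfin)$, $\tfin\leq\infty$, consists of a continuous probability density $\rho>0$ on $[0,2\pi]\times[0,\tfin)$ and a continuous firing rate $J_0\geq0$ that satisfy \eqref{pde}. Since $\rho$ need not be differentiable, the conservation law is understood in the sense of distributions or, equivalently, as
\begin{equation}
\label{weak}
\partial_t P=J_0-J\,,\qquad P(\theta,t)=\int_0^\theta\rho(s,t)\,ds\,.
\end{equation}
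The boundary condition at $\theta=0$ excludes $J_0=0$, and we set $n=\omega/J_0>0$.

As in \cite{MS}, we assume throughout that the stationary \emph{asynchronous state} exists. This means that, for some constant flux $J^*>0$,
\begin{equation}
\label{stat}
\rho^*=\frac{1}{n^*+f}\,,\qquad n^*=\frac{\omega}{J^*}\,,
\end{equation}
is a positive and bounded probability density.

\subsection{Quantile function}

The quantile function $Q(\cdot,t):[0,1]\to[0,2\pi]$ is the inverse of $P(\cdot,t)$, and the quantile density is $q=\partial_\varphi Q=1/\rho(Q,t)$. By \eqref{weak}, $P$ is $C^1$ in both variables, and so is $Q$. Differentiating $P(Q(\varphi,t),t)=\varphi$ gives
\begin{equation*}
\partial_tQ=q\,\big(J(Q,t)-J_0\big)=J_0\,\big(n+f(Q)-q\big)\,.
\end{equation*}
Following \cite{CDRZ}, we use as time variable the number of completed cycles $\tau=\int_0^tJ_0(s)\,ds$, which ranges over an interval $[0,\taufin)$. With $D=\partial_\tau+\partial_\varphi$, the model becomes
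\begin{equation}
\label{eqQ}
DQ=n(\tau)+f(Q)\,,\qquad Q(0,\tau)=0\,,\qquad Q(1,\tau)=2\pi\,.
\end{equation}
Conversely, a $C^1$ solution of \eqref{eqQ} with $q>0$ and $n>0$ defines a solution of \eqref{pde}. The quantile function $Q^*$ of $\rho^*$ has derivative $q^*=n^*+f(Q^*)$, so that it solves \eqref{eqQ} with $n=n^*$.

\section{The total variation distance as a Lyapunov function}
\label{sec_main}

The Lyapunov function of \cite{MS} is
\begin{equation*}
\V=\|q-q^*\|_{L^1}=\Var(Q-Q^*)\,,
\end{equation*}
where $\Var$ denotes the total variation on $[0,1]$.

\subsection{Monotone weights}

We need a single elementary property of the total variation.

\begin{lemma}
\label{lem_weight}
Let $u$ have bounded variation on $[0,1]$, with $u(0)=u(1)=0$, and let $c\geq0$ be monotone. Then
\begin{equation*}
\Var(c\,u)\leq(\max c)\Var(u)\,.
\end{equation*}
\end{lemma}
\begin{proof}
After a reflection of $[0,1]$, we may assume that $c$ is nondecreasing. Let $U(x)$ be the variation of $u$ on $[0,x]$, so that $|u|\leq U$. For $x<y$,
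\begin{align*}
|c(y)u(y)-c(x)u(x)|&\leq c(y)\,|u(y)-u(x)|+\big(c(y)-c(x)\big)|u(x)|\\
&\leq c(y)U(y)-c(x)U(x)\,.
\end{align*}
Over any partition of $[0,1]$, the last expression sums to $c(1)U(1)$.
\end{proof}

\subsection{Time evolution of the Lyapunov function}

We now prove \cite[Theorem 1]{MS}. Because the $L^1$ norm has corners, we state the result for both one-sided derivatives. It holds in particular for the ordinary derivative wherever the latter exists.

\begin{theorem}
\label{thm_main}
Assume that $Z$ is convex or concave, as is the case when $Z''\geq0$ or $Z''\leq0$ on $[0,2\pi]$. Along any solution, $\V$ has one-sided time derivatives at every instant, and they satisfy
\begin{equation}
\label{main}
J_0(t)\min_{[0,2\pi]}\big(K\,Z'\big)\,\V\;\leq\;\dot{\V}\;\leq\;J_0(t)\max_{[0,2\pi]}\big(K\,Z'\big)\,\V\,.
\end{equation}
\end{theorem}
\begin{proof}
The functions $u=Q-Q^*$ and $b=f(Q)-f(Q^*)$ vanish at $\varphi=0$ and $\varphi=1$. Extended with period one in $\varphi$, they are continuous and piecewise $C^1$. By \eqref{eqQ}, $Du=b+n-n^*$, that is,
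\begin{equation*}
u(\varphi+h,\tau+h)=u(\varphi,\tau)+\int_0^hb(\varphi+s,\tau+s)\,ds+\int_0^h\big(n(\tau+s)-n^*\big)\,ds\,.
\end{equation*}
The variation over a period is unaffected by the shift in $\varphi$ and by the last term, which does not depend on $\varphi$. Moreover, $\partial_\varphi b(\cdot+s,\tau+s)\to\partial_\varphi b(\cdot,\tau)$ in $L^1(0,1)$ as $s\to0$, by dominated convergence. Therefore
\begin{equation}
\label{euler}
\V(\tau+h)=g(h)+o(h)\,,\qquad g(h)=\Var(u+h\,b)\,,
\end{equation}
where $u$ and $b$ are now frozen at time $\tau$. On $[0,1]$, we have
\begin{equation*}
u+h\,b=(1+h\,a)\,u\,,\qquad a=\int_0^1f'\big((1-\sigma)Q^*+\sigma Q\big)\,d\sigma\in[m,M]\,.
\end{equation*}
Since $Q$ and $Q^*$ are increasing and $f'$ is monotone, $a$ is monotone in $\varphi$. For small $|h|$, Lemma~\ref{lem_weight} with $c=1+h\,a$ gives
\begin{equation}
\label{twosided}
g(h)\leq(1+hM)\,g(0)\quad\text{if }h>0\,,\qquad g(h)\leq(1+hm)\,g(0)\quad\text{if }h<0\,.
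\end{equation}
The function $g$ is convex, so its one-sided derivatives exist, and \eqref{twosided} yields
\begin{equation}
\label{slopes}
m\,g(0)\leq g'(0^-)\leq g'(0^+)\leq M\,g(0)\,.
\end{equation}
By \eqref{euler}, $g'(0^\pm)$ are the one-sided derivatives of $\V$ with respect to $\tau$. Multiplying by $d\tau/dt=J_0$, we obtain \eqref{main}.
\end{proof}

Since $\V$ is continuous, \eqref{main} integrates to
\begin{equation}
\label{Vint}
e^{m\tau}\,\V(0)\leq\V(\tau)\leq e^{M\tau}\,\V(0)\,.
\end{equation}

\begin{remark}
\label{rem_general}
The proof is unchanged if $Q^*$ is replaced by a second solution, taken at the same value of $\tau$. It also covers any $Z\in C^2$. Write $f=f_1+f_2$, with $f_1'=f'(0)+\int_0^\theta\max(f'',0)$ and $f_2'=\int_0^\theta\min(f'',0)$. Then $a=a_1+a_2$, each $a_i$ being monotone, and Lemma \ref{lem_weight} applies to each of the weights $\frac12+h\,a_i$. Adding the two estimates gives \eqref{twosided}, and hence \eqref{Vint}, with $m$ and $M$ replaced by
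\begin{equation*}
k_{\min}=f'(0)+\int_0^{2\pi}\min(f'',0)\,d\theta\,,\qquad k_{\max}=f'(0)+\int_0^{2\pi}\max(f'',0)\,d\theta\,.
\end{equation*}
This is the stability estimate of \cite[Theorem 1.2]{CDRZ}.
\end{remark}

\section{Convergence analysis without curvature assumption}
\label{sec_conv}

We turn to the dichotomy that \cite{MS} derives from Theorem \ref{thm_main}. The curvature of $Z$ was used above only to make the weight monotone. For a different Lyapunov function, the weight may be arbitrary.

\subsection{A second Lyapunov function}

With $\osc=\max-\min$, define
\begin{equation*}
\W=\osc_{\theta\in[0,2\pi]}\left(\frac1\rho-K\,Z\right)=\osc_{\varphi\in[0,1]}H\,,\qquad H=q-f(Q)\,.
\end{equation*}
Evaluating \eqref{eqQ} at the endpoints gives $H(0,\tau)=H(1,\tau)=n(\tau)$. The densities $\rho$ and $\rho^*$ have the same mass, so they agree at some phase, where $1/\rho-f=n^*$ by \eqref{stat}. Hence
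\begin{equation}
\label{control}
\left\|\frac1\rho-\frac1{\rho^*}\right\|_\infty=\|H-n^*\|_\infty\leq\W\,,\qquad|n-n^*|\leq\W\,.
\end{equation}
In particular, $\W=0$ only at the asynchronous state.

Next, integrate \eqref{eqQ} along a characteristic segment $s\mapsto(\varphi+s,\tau+s)$ inside the strip $0<\varphi<1$, and differentiate the result in $\varphi$. This shows that $q$ is differentiable along characteristics, with
\begin{equation}
\label{eqH}
Dq=f'(Q)\,q\,,\qquad\text{and therefore}\qquad DH=f'(Q)\,(H-n)\,.
\end{equation}

\begin{theorem}
\label{thm_osc}
For any $Z\in C^1([0,2\pi])$, the conclusion of Theorem \ref{thm_main} holds with $\W$ in place of $\V$. In particular, $e^{m\tau}\,\W(0)\leq\W(\tau)\leq e^{M\tau}\,\W(0)$.
\end{theorem}
\begin{proof}
The function $y=H-n$ vanishes at $\varphi=0$ and $\varphi=1$, so that $H$ and $f'(Q)\,y$ have continuous periodic extensions. By \eqref{eqH}, $H(\varphi+h,\tau+h)=n+\big(1+hf'(Q)\big)y+o(h)$ uniformly in $\varphi$, the right-hand side being evaluated at $(\varphi,\tau)$. Thus
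\begin{equation*}
\W(\tau+h)=g(h)+o(h)\,,\qquad g(h)=\osc\Big(\big(1+hf'(Q)\big)\,y\Big)\,.
\end{equation*}
Since $\min y\leq0\leq\max y$, we have $\osc(c\,y)\leq(\max c)\osc y$ for every continuous $c\geq0$. The convex function $g$ therefore satisfies \eqref{twosided}, and \eqref{slopes} follows as before.
\end{proof}

To speak of synchronization, we must know how a solution can end. A solution is \emph{maximal} if it has no extension to a longer time interval. Note that $n>0$ and $1/\rho(0,t)=n+f(0)>0$, so that
\begin{equation*}
n>r\,,\qquad r=\max\big(0,-f(0)\big)\,.
\end{equation*}

\begin{lemma}
\label{lem_end}
If a maximal solution has $\taufin<\infty$, then $\tfin<\infty$ and $n\to r$ as $t\to\tfin$. That is, $J_0(t)\to\infty$ if $K\,Z(0)\geq0$, and $\rho(0,t)\to\infty$ if $K\,Z(0)<0$.
\end{lemma}

These two limits are the \emph{synchronous state} of \cite{MS}. The lemma is a continuation argument, given in the Appendix.

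\subsection{Exponential convergence to the asynchronous state}

When $f$ is decreasing, a singularity can only occur during the first cycle.

\begin{proposition}
\label{prop_async}
Assume that $K\,Z'<0$ on $[0,2\pi]$, and consider a maximal solution. Either $\taufin\leq1$ and $J_0$ tends to infinity in finite time, or $\tfin=\infty$ and
\begin{equation}
\label{rate}
\left\|\frac1\rho-\frac1{\rho^*}\right\|_\infty\leq\W(0)\,e^{-\lambda t}\,,\qquad\lambda=\frac{\omega\,|M|}{n^*+\W(0)}\,.
\end{equation}
In the second case, $\rho\to\rho^*$ uniformly and $J_0\to J^*$, at an exponential rate. If $Z$ is convex or concave, one also has $\V\leq\V(0)\,e^{-\lambda t}$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm_osc}, $\W$ is nonincreasing, and \eqref{control} gives $n\leq n^*+\W(0)$. Hence $M\tau\leq-\lambda t$, and the estimates follow on $[0,\tfin)$ from Theorem \ref{thm_osc}, \eqref{control}, and \eqref{Vint}. It remains to establish the alternative.

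\textbf{Case $\taufin\leq1$.} Since $q(0,\tau)=q(1,\tau)+f(0)-f(2\pi)>f(0)-f(2\pi)>0$, the density $\rho(0,t)$ is bounded. By Lemma \ref{lem_end}, $J_0\to\infty$ in finite time.

\textbf{Case $\taufin>1$.} Let $\mu<\min_{[0,1]}n$, and suppose that $n$ first reaches $\mu$ at some $\tau_1>1$. Along the characteristic from $(0,\tau_1-1)$ to $(1,\tau_1)$, we have $n\geq\mu$ and $f'<0$, so that \eqref{eqH} gives $D(H-\mu)\geq f'(Q)(H-\mu)$. As $H-\mu$ is initially positive, it stays positive, which contradicts $H(1,\tau_1)=n(\tau_1)=\mu$. Thus $n\geq\min_{[0,1]}n>r$ at all times. Lemma \ref{lem_end} gives $\taufin=\infty$, and then $\omega\,\tfin=\int_0^\infty n\,d\tau=\infty$.
\end{proof}

\subsection{Finite time convergence to a synchronous state}

When $f$ is increasing, only the stationary solution lasts forever.

\begin{proposition}
\label{prop_sync}
Assume that $K\,Z'>0$ on $[0,2\pi]$. Every maximal solution with $\rho(\cdot,0)\neq\rho^*$ reaches the synchronous state in finite time.
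\end{proposition}
\begin{proof}
By Lemma \ref{lem_end}, it suffices to rule out $\taufin=\infty$. For a convex or concave PRC, this is immediate from $e^{m\tau}\V(0)\leq\V\leq4\pi$.

In general, suppose that $\taufin=\infty$ and follow an oscillator through a full cycle, from $(\varphi,\tau)$ to $(\varphi,\tau+1)$. By \eqref{eqH}, $q$ grows at a relative rate between $m$ and $M$, except at the firing, where it drops by $\Delta=f(2\pi)-f(0)$. Hence $q(\varphi,\tau+1)\geq e^mq(\varphi,\tau)-e^M\Delta$, that is,
\begin{equation*}
q(\varphi,\tau+1)-C\geq e^m\big(q(\varphi,\tau)-C\big)\,,\qquad C=\frac{e^M\Delta}{e^m-1}\,.
\end{equation*}
The integral $\int_0^1\max(q-C,0)\,d\varphi$ is thus multiplied by at least $e^m>1$ at each cycle. Since it never exceeds $2\pi$, it vanishes at all times. Therefore $0<q\leq C$ and $\W\leq C+\Delta$. This contradicts $\W\geq e^{m\tau}\,\W(0)$, because $\W(0)>0$.
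\end{proof}

\section{Implications and relation to earlier results}
\label{sec_disc}

\subsection{Monotone oscillators}

Propositions \ref{prop_async} and \ref{prop_sync} contain Propositions 2 and 4 of \cite{MS}. The condition placed there on the initial density requires a finite flux throughout the first cycle, which excludes the first alternative of Proposition \ref{prop_async}. The stationary solution must of course be set aside in the synchronization statement, as is done in \cite{CDRZ}.

For integrate-and-fire oscillators $\dot x=F(x)$, the PRC is $Z=\omega/F$, so that $K\,Z'$ and $K\,dF/dx$ have opposite signs. Theorems 2 and 3 of \cite{MS} thus hold without their hypothesis on the curvature. In \cite{CDRZ}, that hypothesis is relaxed to $k_{\max}<0$ or $k_{\min}>0$, which is still stronger than monotonicity. For instance, $f'(\theta)=-\varepsilon(2+\sin2\theta)$ with $\varepsilon>0$ has $k_{\max}=2\varepsilon>0$, while $M=-\varepsilon$ and Proposition \ref{prop_async} applies.

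\subsection{Origin of the ingredients}

The function $\V$, the inequality \eqref{main}, and the idea of bounding the flux from one cycle to the next come from \cite{MS}. Equation \eqref{eqQ} and the estimate of Remark \ref{rem_general} come from \cite{CDRZ}, and we also credit the function $H$ and equation \eqref{eqH} to the global existence analysis of that paper. Our comparison with \cite{CDRZ} rests on its framework and its statements, not on the details of its proofs, and we claim no priority for elementary steps that the two arguments may share.

Lemma \ref{lem_weight} is a form of Abel's summation inequality. Reading a growth rate from the norm of one Euler step is the idea behind logarithmic norms \cite{Soderlind}. The oscillation is a familiar Lyapunov function in consensus theory \cite{Moreau}, and a contraction in oscillation, for a different quantity, was recently obtained for noisy integrate-and-fire networks \cite{Bhattacharya}.

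\section{Conclusion}
\label{sec_concl}

The Lyapunov inequality for the continuum of pulse-coupled oscillators follows from one Euler step and one telescoping sum. The proof also isolates the role of the curvature assumption, which is to make a weight monotone. The oscillation of $1/\rho-K\,Z$ does not need this property, and the dichotomy depends only on the sign of $K\,Z'$. Neither function settles the behavior when $K\,Z'$ changes sign.

\appendix[Proof of Lemma \ref{lem_end}]

\textbf{Step 1: the limit at $\taufin$.} By Theorem \ref{thm_osc} and \eqref{control}, $H$ and $n$ are bounded on $[0,\taufin)$. Hence $\omega\,\tfin=\int_0^{\taufin}n\,d\tau<\infty$. The derivatives $DH=f'(Q)(H-n)$ and $\partial_\tau Q=n-H$ are bounded too, so that $H$, $Q$, $q=H+f(Q)$, and $n=H(0,\cdot)$ extend continuously to $\tau=\taufin$.

Suppose that $n_0=n(\taufin)>r$. Then $q(0,\cdot)=n+f(0)$ is positive on $[0,\taufin]$, and \eqref{eqH} shows that $q(\cdot,\taufin)>0$. The function $Q_0=Q(\cdot,\taufin)$ is therefore $C^1$, with a derivative $q_0>0$ that satisfies
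\begin{equation}
\label{compat}
q_0(0)-f(0)=q_0(1)-f(2\pi)=n_0\,.
\end{equation}
We will solve \eqref{eqQ} for a short time from $Q_0$. This contradicts maximality and proves that $n(\taufin)=r$.

\textbf{Step 2: continuation.} Move the origin of time to $\taufin$, and extend $f$ to a $C^1$ function on $\mathbb{R}$ with a bounded derivative. Fix $0<\varepsilon<n_0-r$ and, for $0<\delta\leq1$, let
\begin{equation*}
B=\{\nu\in C^0([0,\delta]):\|\nu-n_0\|_\infty\leq\varepsilon\}\,.
\end{equation*}
Given $\nu\in B$ and $\xi\in[0,1]$, let $X(\xi,\tau)$ solve $\partial_\tau X=\nu(\tau)+f(X)$ with $X(\xi,0)=Q_0(\xi)$. Then
\begin{equation*}
\partial_\xi X(\xi,\tau)=q_0(\xi)\exp\left(\int_0^\tau f'\big(X(\xi,s)\big)\,ds\right)>0\,.
\end{equation*}
Define $\Phi(\nu)(\tau)=\big(\partial_\xi X-f(X)\big)(1-\tau,\tau)$. The map $\Phi$ is continuous in the uniform norm. The functions $X$ are uniformly bounded and uniformly Lipschitz, so the functions $\Phi(\nu)$ have a common modulus of continuity, independent of $\nu$ and $\delta$. They all equal $n_0$ at $\tau=0$, by \eqref{compat}. For small $\delta$, the Arzel\`a--Ascoli theorem then shows that $\Phi$ maps $B$ into a compact subset of $B$.

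Schauder's theorem states that a continuous map from a nonempty closed convex subset of a Banach space into a compact part of that subset has a fixed point. Let $n=\Phi(n)$ be one. Then $\frac{d}{d\tau}X(1-\tau,\tau)=n-\Phi(n)=0$, so that $X(1-\tau,\tau)=2\pi$.

For $\varphi\geq\tau$, set $Q(\varphi,\tau)=X(\varphi-\tau,\tau)$. For $\varphi\leq\tau$, set $Q(\varphi,\tau)=Y(\tau)$, where $Y'=n+f(Y)$ and $Y(\tau-\varphi)=0$. In the latter region,
\begin{equation*}
q(\varphi,\tau)=\big(n(\tau-\varphi)+f(0)\big)\exp\left(\int_{\tau-\varphi}^\tau f'\big(Y(s)\big)\,ds\right)>0\,.
\end{equation*}
The two expressions of $Q$, and by \eqref{compat} those of $q$, agree on the line $\varphi=\tau$. Hence $Q$ is a $C^1$ solution of \eqref{eqQ} with $q>0$ and $n>0$. It joins the original solution with continuous $Q$, $q$, and $n$, and therefore extends it. \hfill$\square$

\begin{thebibliography}{99}

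\bibitem{Abbott}
L.~F. Abbott and C.~van Vreeswijk, \emph{Asynchronous states in networks of pulse-coupled oscillators}, Phys. Rev. E, 48 (1993), pp.~1483--1490.

\bibitem{Bhattacharya}
D.~Bhattacharya, \emph{Global contraction and relaxation in inhibitory noisy integrate-and-fire networks}, arXiv:2612.15302, 2026.

\bibitem{CDRZ}
J.~A. Carrillo, X.~Dou, P.~Roux, and Z.~Zhou, \emph{Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup}, arXiv:2404.13703, 2024.

\bibitem{Kuramoto}
Y.~Kuramoto, \emph{Collective synchronization of pulse-coupled oscillators and excitable units}, Physica D, 50 (1991), pp.~15--30.

\bibitem{MS08}
A.~Mauroy and R.~Sepulchre, \emph{Clustering behaviors in networks of integrate-and-fire oscillators}, Chaos, 18 (2008), 037122.

\bibitem{MS12}
A.~Mauroy and R.~Sepulchre, \emph{Contraction of monotone phase-coupled oscillators}, Systems Control Lett., 61 (2012), pp.~1097--1102; arXiv:1205.3826.

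\bibitem{MS}
A.~Mauroy and R.~Sepulchre, \emph{Global analysis of a continuum model for monotone pulse-coupled oscillators}, IEEE Trans. Automat. Control, 58 (2013), pp.~1154--1166; arXiv:1102.4511.

\bibitem{Mirollo}
R.~E. Mirollo and S.~H. Strogatz, \emph{Synchronization of pulse-coupled biological oscillators}, SIAM J. Appl. Math., 50 (1990), pp.~1645--1662.

\bibitem{Moreau}
L.~Moreau, \emph{Stability of continuous-time distributed consensus algorithms}, in Proc. 43rd IEEE Conference on Decision and Control, 2004, pp.~3998--4003.

\bibitem{Peskin}
C.~S. Peskin, \emph{Mathematical Aspects of Heart Physiology}, Courant Institute of Mathematical Sciences, New York, 1975.

\bibitem{Soderlind}
G.~S\"oderlind, \emph{The logarithmic norm. History and modern theory}, BIT Numer. Math., 46 (2006), pp.~631--652.

\end{thebibliography}

\end{document}
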